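\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{procedure}[theorem]{Procedure}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\SG}{\mathfrak{S}}
\newcommand{\M}{\mathsf{M}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\QS}{\mathscr{S}}
\newcommand{\YS}{\hat{\mathscr{S}}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\hcalS}{\hat{\mathcal{S}}}
\newcommand{\Pt}{\mathsf{P}}
\newcommand{\Qt}{\mathsf{Q}}
\newcommand{\hP}{\hat{\mathsf{P}}}
\newcommand{\hsh}{\widehat{\mathrm{sh}}}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\Des}{\mathrm{Des}}
\newcommand{\comp}{\mathrm{comp}}
\newcommand{\set}{\mathrm{set}}
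\newcommand{\st}{\mathrm{st}}
\newcommand{\SYT}{\mathrm{SYT}}
\newcommand{\fraki}{\mathfrak{i}}
\newcommand{\ang}[1]{\langle #1\rangle}

\title[Distinguished filtrations and rectangular blocks]{Distinguished filtrations of $0$-Hecke modules and rectangular blocks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lee and Oh proved that the $0$-Hecke modules for dual immaculate quasisymmetric functions have distinguished filtrations with respect to the Young quasisymmetric Schur basis. We study the same problem for all convex subsets of the weak order that are closed under their equivalence relation. To each permutation we attach a list of partitions, its block shapes, which is empty in the cases they treat. We prove that a distinguished filtration exists whenever all block shapes are rectangles, and that this fails as soon as any other shape is allowed. As applications, we lift both Pieri rules to filtrations and treat several families of skew modules. We also determine exactly which extended Schur modules have a distinguished filtration. Finally, we answer a question of Lee and Oh in the negative: for every $n\ge9$, some dual plactic class module has no distinguished filtration with respect to either quasisymmetric Schur basis.
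\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The irreducible modules $\mathbf F_\alpha$ of the $0$-Hecke algebra $H_n(0)$ are indexed by the compositions $\alpha$ of $n$ \cite{Norton}. The quasisymmetric characteristic $\ch$ of \cite{DKLT} sends $\mathbf F_\alpha$ to the fundamental quasisymmetric function $F_\alpha$. It records only composition factors, so a positive expansion of $\ch(M)$ in another basis need not come from submodules of $M$.

Following Kim, Lee, and Oh \cite{KLO1}, a chain of submodules $0=M_0\subsetneq\cdots\subsetneq M_l=M$ is a \emph{distinguished filtration} with respect to a basis $\mathcal B$ if every $\ch(M_j/M_{j-1})$ belongs to $\mathcal B$. We call it a \emph{$\mathcal B$-filtration} for short. They constructed such filtrations with respect to the Schur basis for the modules of skew shapes. The successive quotients are the \emph{dual plactic class modules}, which have since been identified with specializations of Kazhdan--Lusztig cell modules \cite{KLO2}.

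Our concern is with the basis $\calS=\{\QS_\alpha\}$ of quasisymmetric Schur functions \cite{HLMW} and the basis $\hcalS=\{\YS_\alpha\}$ of Young quasisymmetric Schur functions \cite{LMW}. Allen, Hallam, and Mason \cite{AHM} showed that the dual immaculate functions are $\hcalS$-positive. Marcum and Niese \cite{MN} showed the same for the extended Schur function $\mathcal E_\alpha$ when $\alpha$ is a shuffle of a partition and $(1^k)$. Lee and Oh \cite[Theorems 4.7 and 4.10]{LO} lifted both results to $\hcalS$-filtrations of the corresponding modules $\V_\alpha$ and $X_\alpha$. Each of these modules has as a basis a weak order interval that is closed under an equivalence relation $\simeq_M$ coming from Mason's insertion. Closure alone does not give a filtration \cite[Appendix A]{LO}, and to our knowledge no general existence theorem has been available.

The purpose of this paper is to prove such a theorem and to show that its hypothesis is sharp. The results are organized as follows.

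In Section~\ref{sec:insertion}, we call a row of the insertion tableau of a permutation $w$ \emph{floating} if its first entry is not a left-to-right minimum of $w$. A \emph{block} is a maximal string of consecutive floating rows, and its \emph{shape} is the partition formed by their lengths. We also refine the Greene-type theorem of \cite{LO} (Theorem~\ref{thm:greene}).

In Section~\ref{sec:filtrations}, we consider the module $\M(I)$ of an arbitrary set $I$ of permutations that is convex in the left weak order and closed under $\simeq_M$. Our main result is the following (Theorem~\ref{thm:main}).
\begin{quote}
\emph{Let $\Lambda$ be a set of partitions. All such modules $\M(I)$ whose block shapes lie in $\Lambda$ have $\hcalS$-filtrations if and only if every member of $\Lambda$ is a rectangle.}
\end{quote}
The two filtration theorems of Lee and Oh are instances of the case $\Lambda=\emptyset$. We keep their strategy of ordering equivalence classes by means of a Greene-type theorem. The new difficulty is that the first entries of floating rows do not occupy fixed positions in $w$. As applications, we lift both Pieri rules of \cite{HLMW} to filtrations (Corollary~\ref{cor:pieri}) and treat several families of skew modules (Corollary~\ref{cor:skew}).

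In Section~\ref{sec:X}, we settle the problem for $X_\alpha$ for every $\alpha$. Outside the range of \cite{MN,LO}, the function $\mathcal E_\alpha$ is not even $\hcalS$-positive (Theorem~\ref{thm:X}). Section~\ref{sec:remarks} records what remains open.

Appendix~\ref{app} concerns the question in \cite[Section 6(3)]{LO} of whether every dual plactic class module has an $\calS$-filtration or an $\hcalS$-filtration. We give a counterexample for each $n\ge9$ (Theorem~\ref{thm:counter}). A computer check for $n$ up to $9$ is reported in \cite{LO}, and our smallest example conflicts with its last case. Our proof is uniform in $n$ and can be verified by hand.

\section{Preliminaries}

\subsection{Compositions and tableaux}
Rows of diagrams are numbered from the bottom, and $(r,c)$ is the cell in row $r$ and column $c$. For a composition $\alpha$ of $n$, we write $\ell(\alpha)$ for its length, $\alpha^{\mathrm r}$ for its reverse, $\lambda(\alpha)$ for its decreasing rearrangement, and $\set(\alpha)\subseteq[n-1]$ for its set of partial sums. The inverse of $\set$ is $\comp$. Dominance order is denoted by $\trianglelefteq$. A \emph{rectangle} is a partition with all parts equal.

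For a standard Young tableau $T$, let $\Des(T)$ be the set of $i$ such that $i+1$ lies weakly left of $i$. Build a filling $\hat T$ of a composition diagram by placing the entries of $T$ in increasing order according to the following rule.
\begin{itemize}
\item[(G)] An entry in column $1$ of $T$ starts a new top row. An entry in column $c>1$ is appended to the highest row of current length $c-1$.
\end{itemize}
Let $\hsh(T)$ be the shape of $\hat T$. The map $T\mapsto\hat T$ is Mason's bijection from $\SYT(\lambda)$ to the standard Young composition tableaux whose shapes rearrange $\lambda$ \cite{Mason,LMW}. These are the standard fillings $\tau$ with increasing rows and increasing first column that obey the \emph{triple rule}: if $r<r'$ and $\tau(r',d)<\tau(r,d+1)$, then $(r',d+1)$ is a cell and $\tau(r',d+1)<\tau(r,d+1)$. By \cite[Proposition 5.2.2]{LMW},
\begin{equation}\label{eq:YS}
\YS_\beta=\sum_{\hsh(T)=\beta}F_{\comp(\Des(T))}.
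\end{equation}
Also, $\QS_{\beta^{\mathrm r}}$ is the image of $\YS_\beta$ under $F_\gamma\mapsto F_{\gamma^{\mathrm r}}$, and $s_\lambda=\sum_{\lambda(\beta)=\lambda}\YS_\beta=\sum_{\lambda(\beta)=\lambda}\QS_\beta$.

The tableaux with $\Des(T)\subseteq\set(\gamma)$ are the standardizations of the semistandard tableaux of content $\gamma$. So their shapes dominate $\lambda(\gamma)$, and exactly one of them, denoted by $T_\gamma$, has shape $\lambda(\gamma)$. The filling $\hat T_\gamma$ is the diagram of $\gamma$ filled row by row, and $\Des(T_\gamma)=\set(\gamma)$. Thus $F_\beta$ occurs in $\YS_\beta$, and
\begin{equation}\label{eq:tri}
\text{if $F_\gamma$ occurs in $\YS_\beta$, then $\gamma=\beta$ or $\lambda(\gamma)\vartriangleleft\lambda(\beta)$.}
\end{equation}

\subsection{The Robinson--Schensted correspondence}
We refer to \cite{Fulton} for the insertion tableau $\Pt(x)$, the recording tableau $\Qt(x)$, and Knuth equivalence. The standardization of a word $x$ is $\st(x)$. Recall that $x_p>x_{p+1}$ if and only if $p\in\Des(\Qt(x))$. For $w\in\SG_n$, let $\Des_L(w)$ be the set of $i$ such that $i+1$ precedes $i$ in $w_1\cdots w_n$. Then $\Des_L(w)=\Des(\Pt(w))$. The \emph{dual plactic classes} are the sets $C_Q=\{w\mid\Qt(w)=Q\}$.

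A \emph{$k$-family} of a word $x$ is a collection of $k$ disjoint weakly increasing subsequences, possibly empty. Let $\fraki_k(x)$ be the largest total length of a $k$-family, and call the families attaining it \emph{optimal}. Greene's theorem \cite{Greene} says that $\fraki_k(x)=\lambda_1+\cdots+\lambda_k$, where $\lambda$ is the shape of $\Pt(x)$.

\subsection{Modules of convex sets}
The algebra $H_n(0)$ is generated over $\mathbb C$ by idempotents $\pi_1,\dots,\pi_{n-1}$ subject to the braid relations. On $\mathbf F_\alpha$, the generator $\pi_i$ acts by $0$ if $i\in\set(\alpha)$ and by $1$ otherwise. The induction product is written $\boxtimes$.

In the left weak order, $v\preceq_Lw$ means that every pair of positions inverted in $v$ is inverted in $w$. A set $I\subseteq\SG_n$ is \emph{convex} if $u\preceq_Lv\preceq_Lw$ and $u,w\in I$ imply $v\in I$. For convex $I$, let $\M(I)$ be the module with basis $I$ and action
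\[
\pi_i\cdot w=\begin{cases}
w&\text{if }i\notin\Des_L(w),\\
s_iw&\text{if }i\in\Des_L(w)\text{ and }s_iw\in I,\\
0&\text{otherwise.}
\end{cases}
\]
It is a subquotient of the regular module $\M(\SG_n)$, and $\ch(\M(I))=\sum_{w\in I}F_{\comp(\Des_L(w))}$. The convention of \cite{JKLO,LO} is recovered through $w\mapsto ww_0$, where $w_0$ is the longest permutation. In particular, the $\M(C_Q)$ are the dual plactic class modules.

The \emph{reading word} of a filling lists its rows from left to right, top row first. A \emph{standard immaculate tableau} of shape $\alpha/\beta$ is a standard filling with increasing rows in which the entries in column $1$ increase upward. A \emph{standard extended tableau} has all rows and all columns increasing. The reading words of either kind of tableau form a convex set, since they are defined by prescribing the order at certain pairs of positions. This gives the modules $\V_\alpha$ of \cite{BBSSZ} and $X_\alpha$ of \cite{Searles} (see \cite[Theorem 4.4]{JKLO}), with $\ch(X_\alpha)=\mathcal E_\alpha$. It also gives the skew dual immaculate modules of \cite{LOPS}, which we denote by $\V_{\alpha/\beta}$, and the modules $X_{\lambda/\mu}$ with characteristic $s_{\lambda/\mu}$.

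Twisting by the automorphism $\pi_i\mapsto\pi_{n-i}$ turns $\M(I)$ into $\M(w_0Iw_0)$ and exchanges $\calS$-filtrations with $\hcalS$-filtrations.

The next lemma applies to all submodules, including those not spanned by permutations.

\begin{lemma}\label{lem:sub}
Let $N$ be a submodule of $\M(I)$.
\begin{enumerate}
\item If $F_{\comp(D)}$ occurs in $\ch(N)$, then $N$ contains a nonzero linear combination of elements $w\in I$ with $\Des_L(w)\subseteq D$.
\item If $w\in I\cap N$, $v\in I$, and $v\preceq_Lw$, then $F_{\comp(\Des_L(v))}$ occurs in $\ch(N)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $e$ be the product of the $\pi_j$ along a reduced word for the longest element of the subgroup generated by $\{s_j\mid j\notin D\}$. It acts by $1$ on a composition factor of $N$, so $eN\ne0$. For $j\notin D$ we have $\pi_je=e$. Hence $eN$ lies in the image of $\pi_j$, which is spanned by the $w\in I$ with $j\notin\Des_L(w)$.

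(2) By convexity, $w$ generates the submodule $\M(\{u\in I\mid u\preceq_Lw\})$.
\end{proof}

For a word $x$, put $\ang x:=\st(x)^{-1}$. Then
\[
\Pt(\ang x)=\Qt(x),\qquad\Qt(\ang x)=\st(\Pt(x)),\qquad\Des_L(\ang x)=\{i\mid x_i>x_{i+1}\}.
\]
If $x_i>x_{i+1}$, then $s_i\ang x$ is obtained by exchanging $x_i$ and $x_{i+1}$. In particular,
\begin{equation}\label{eq:sort}
\text{$\ang y\preceq_L\ang x$ if $y$ arises from $x$ by rearranging a weakly decreasing factor.}
\end{equation}

\section{Mason's insertion and a refinement of its Greene theorem}\label{sec:insertion}

For a word $w$ with distinct letters, let $\hP(w)$ be the filling obtained from $\Pt(w)$ by (G), and let $\hsh(w)$ be its shape.

\subsection{Floating rows and blocks}
By \cite[Proposition 3.1]{Mason}, $\hP(w)$ is also obtained by inserting $w_1,w_2,\dots$ in turn with the following procedure. We use the Young form given in \cite[Procedure 3.1]{AHM}; see also \cite[Section 3.1]{LO}.

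\begin{procedure}
To insert $z$ into $\tau$, visit the columns from right to left, each from the top down, carrying $z$. Act only at cells $(r,d)$ with $\tau(r,d)<z$. If $(r,d+1)$ is not a cell, put $z$ there and stop. If it is a cell and $z<\tau(r,d+1)$, exchange the carried letter with that entry and continue. If the visit ends without stopping, the carried letter forms a new row, placed so that the first column increases.
\end{procedure}

Thus an insertion either lengthens one row or creates one row, and existing rows keep their first entries. The following lemma is the Young form of \cite[Lemma 6.6]{HLMW}.

\begin{lemma}\label{lem:lowest}
If the new cell lies in column $c$, then its row is the lowest row of length $c$ in the resulting tableau.
\end{lemma}

\begin{proof}
Let row $r_0$ of $\tau$ have length $c$ and last entry $e$. The procedure passes $(r_0,c)$ without stopping, so the carried letter is then less than $e$. By the triple rule, every entry $\tau(r,c+1)$ with $r<r_0$ is less than $e$. Hence the carried letter is still less than $e$ at the end of column $c$. If $c=1$, the new row is therefore placed below row $r_0$.

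Let $c>1$, and suppose that the procedure acts at $(r,c-1)$, with $r>r_0$, while carrying a letter less than $e$. Then $\tau(r,c-1)<e$, so the triple rule shows that $(r,c)$ is a cell with entry less than $e$. The procedure does not stop there, and the carried letter stays less than $e$. So the new cell lies below row $r_0$.
\end{proof}

\begin{definition}
Let $L(w)$ be the set of left-to-right minima of $w$, that is, of letters smaller than all earlier letters. A row of $\hP(w)$ is \emph{anchored} if its first entry lies in $L(w)$, and \emph{floating} otherwise. A \emph{block} of $w$ is a maximal nonempty string of consecutive floating rows. Its \emph{shape} is the partition formed by the lengths of these rows.
\end{definition}

For example, $\hP(145632)$ has rows $1256$, $3$, $4$. Only the first is anchored, and there is one block, of shape $(1,1)$.

Inserting a left-to-right minimum creates a new bottom row containing it. Conversely, the entry of a new bottom row is smaller than all earlier entries, so it is the inserted letter. Hence every letter of $L(w)$ starts a row, and \emph{the anchored rows are exactly those created at the bottom}.

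As in \cite[Section 4.1]{LO}, write $w\simeq_Mw'$ if $\Qt(w)=\Qt(w')$ and $\hsh(w)=\hsh(w')$. By \eqref{eq:YS},
\begin{equation}\label{eq:class}
\sum_{v\simeq_Mw}F_{\comp(\Des_L(v))}=\YS_{\hsh(w)}.
\end{equation}

\begin{lemma}\label{lem:prefix}
Let $w\simeq_Mw'$. Then $\st(w_1\cdots w_p)\simeq_M\st(w'_1\cdots w'_p)$ for every $p$. Moreover, the left-to-right minima of $w$ and $w'$ occupy the same positions, and the anchored rows have the same indices.
\end{lemma}

\begin{proof}
The tableau $\Qt(w)$ gives the column of the $p$th new cell. By Lemma~\ref{lem:lowest}, this column and $\hsh(w_1\cdots w_p)$ determine the row of that cell, and hence $\hsh(w_1\cdots w_{p-1})$. By descending induction, $w$ and $w'$ have the same intermediate shapes and the same new cells. These determine which rows are created at the bottom, and when.
\end{proof}

\subsection{A Greene theorem with a threshold}
For integers $c\ge1$ and $t\ge0$, let $g_{c,t}(w)$ be the number of rows of $\hP(w)$ that have length at least $c$ and first entry greater than $t$. Lee and Oh \cite[Theorem 3.15]{LO} describe $\hsh(w)$ by maximizing the initial letters of optimal families lexicographically. We need to know that the maximum is attained at every threshold separately.

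\begin{theorem}\label{thm:greene}
Let $w\in\SG_n$, and let $k\ge1$ be the length of column $c$ of $\Pt(w)$. Then $g_{c,t}(w)$ is the largest number of members with initial letter greater than $t$ in an optimal $k$-family of $w$.
\end{theorem}

\begin{proof}
Denote this largest number by $h(w)$, and let $T=\Pt(w)$ have shape $\lambda$.

\emph{Step 1.} We show that $h(w)$ depends only on $T$. Since $\lambda_k>0$, all members of an optimal $k$-family are nonempty. For $m\le k$, let $y$ be a decreasing word of $m$ real numbers strictly between $t$ and $t+1$. A $k$-family of the concatenation $yw$ has total length at most $m+\fraki_k(w)$. Equality means that it uses all letters of $y$, necessarily in different members, and restricts to an optimal family of $w$. Hence
\[
h(w)\ge m\iff\fraki_k(yw)=m+\fraki_k(w).
\]
Knuth equivalence is compatible with concatenation, so by Greene's theorem the right side depends only on $T$.

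\emph{Step 2.} We may now assume that $w$ lists the columns of $T$ from left to right, each in decreasing order. The $k$ rows of $\hat T$ of length at least $c$ form an optimal $k$-family of this word. Hence $h(w)\ge g_{c,t}(w)$.

\emph{Step 3.} An increasing subsequence of $w$ meets each column at most once, and $\fraki_k(w)=\sum_d\min(k,\lambda'_d)$, where $\lambda'_d$ is the length of column $d$. So every member of an optimal $k$-family meets each of the columns $1,\dots,c$. Fix such a family. Call a member, or a row of $\hat T$, \emph{high} if its first entry exceeds $t$. For $d\le c$, let $a_d(s)$ and $b_d(s)$ count the high members and the high rows, respectively, that have an entry at most $s$ in column $d$.

We prove $a_d(s)\le b_d(s)$ for all $d\le c$ by induction on $s$. This is clear if $s=0$ or $d=1$, so let $d\ge2$. If $s$ is not in column $d$, neither side changes from $s-1$ to $s$. If $s$ is in column $d$ and lies in a high row, then $b_d$ increases by one and $a_d$ by at most one. In the remaining case, (G) shows that no high row has length $d-1$ when $s$ is placed, because the high rows lie above all others. Then
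\[
b_d(s)=b_{d-1}(s-1)\ge a_{d-1}(s-1)\ge a_d(s).
\]
Taking $d=c$ and $s=n$ gives $h(w)\le g_{c,t}(w)$.
\end{proof}

\section{Distinguished filtrations of $\M(I)$}\label{sec:filtrations}

Call $I\subseteq\SG_n$ \emph{admissible} if it is convex and closed under $\simeq_M$. The \emph{block shapes of $I$} are the shapes of the blocks of its elements.

\subsection{Construction of the filtrations}

\begin{definition}
Write $w\approx w'$ if $\Qt(w)=\Qt(w')$, the anchored rows have the same indices, and $\hsh(w')$ arises from $\hsh(w)$ by permuting the row lengths within each block.
\end{definition}

By Lemma~\ref{lem:prefix}, each $\approx$-class is a union of $\simeq_M$-classes. Define $\Phi=(\Phi_1,\Phi_2,\Phi_3)$ by
\begin{gather*}
\Phi_1(w)=\sum_{p,k\in[n]}\fraki_k(w_1\cdots w_p),\qquad\Phi_2(w)=-|L(w)|,\\
\Phi_3(w)=\sum_{y\in L(w)}\ \sum_{c\ge1}\bigl(g_{c,y}(w)+g_{c,y-1}(w)\bigr).
\end{gather*}
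The number $\Phi_1(w)$ depends only on $\Qt(w)$. For each anchored row, $\Phi_3$ counts the cells strictly above it and the cells weakly above it. Hence $\Phi$ is constant on $\approx$-classes. We compare its values lexicographically.

\begin{lemma}\label{lem:mono}
Let $i\in\Des_L(w)$ and $w'=s_iw$. Then either $w'\approx w$ or $\Phi(w')>\Phi(w)$.
\end{lemma}

\begin{proof}
We identify subsequences with their sets of positions. Passing from $w$ to $w'$ changes the relative order at only one pair of positions, namely the inversion formed by $i+1$ and $i$. So increasing subsequences of $w$ are increasing in $w'$.

\emph{Step 1.} Every term of $\Phi_1$ weakly increases. If $\Phi_1$ increases, we are done. Otherwise corresponding prefixes have insertion tableaux of equal shape, so $\Qt(w')=\Qt(w)$. Assume this from now on.

\emph{Step 2.} A position preceded by a smaller letter in $w$ is preceded by a smaller letter in $w'$. So either $\Phi_2$ increases and we are done, or the left-to-right minima of $w$ and $w'$ occupy the same positions. Assume the latter.

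\emph{Step 3.} Let $p$ be one of these positions, and put $y=w_p$ and $y'=w'_p$. We claim that $w_q>y$ implies $w'_q>y'$. This could fail only if $y=i$ and $w_q=i+1$. But then $w'_p=i+1$ would be preceded by $i$, although $y'\in L(w')$. The claim follows, and it also shows that $w_q\ge y$ implies $w'_q\ge y'$.

Since $\Pt(w)$ and $\Pt(w')$ have the same shape, optimal families of $w$ are optimal for $w'$. Theorem~\ref{thm:greene} now gives
\[
g_{c,y}(w)\le g_{c,y'}(w')\quad\text{and}\quad g_{c,y-1}(w)\le g_{c,y'-1}(w')\qquad(c\ge1).
\]
Hence $\Phi_3$ increases unless equality holds for all $p$ and $c$. In that case, for corresponding anchored rows, the multisets of lengths of the rows strictly above them agree, as do those of the rows weakly above them. The bottom row is always anchored. Taking differences, we see that corresponding anchored rows have equal indices and lengths, and that corresponding blocks have equal shapes. Thus $w'\approx w$.
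\end{proof}

Applying the lemma along saturated chains shows that each $\approx$-class is convex, and therefore admissible. Step 1 shows in the same way that each $C_Q$ is convex.

\begin{theorem}\label{thm:exist}
Let $I$ be admissible. List the $\approx$-classes meeting $I$ as $E_1,\dots,E_l$ in weakly decreasing order of $\Phi$, and let $M_j$ be the span of $I\cap(E_1\cup\cdots\cup E_j)$. Then the $M_j$ are submodules of $\M(I)$, and
\[
\ch(M_j/M_{j-1})=\sum_{\beta\in\hsh(I\cap E_j)}\YS_\beta .
\]
If all block shapes of $I$ are rectangles, this is an $\hcalS$-filtration.
\end{theorem}

\begin{proof}
Let $w\in I\cap E_j$. By Lemma~\ref{lem:mono}, $\pi_i\cdot w$ is zero or lies in $I\cap E_{j'}$ for some $j'\le j$. So $M_j$ is a submodule. The set $I\cap E_j$ is a union of $\simeq_M$-classes with a common recording tableau, and the formula follows from \eqref{eq:class}. Permuting the row lengths within a rectangular block changes nothing, so under the last hypothesis each sum has a single term.
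\end{proof}

\begin{example}
For $\V_{(2,2,1)/(1)}$, the set $I$ consists of the $w\in\SG_4$ with $w_1>w_2<w_3$. The classes are
\[
\{2134\},\quad\{3124,4123\},\quad\{2143,3142\},\quad\{4132\},\quad\{3241\},\quad\{4231\}.
\]
They give $\YS_{(1,3)}$, $\YS_{(3,1)}$, $\YS_{(2,2)}$, $\YS_{(2,1,1)}$, $\YS_{(1,1,2)}$, $\YS_{(1,2,1)}$. The middle row of $\hP(4132)$ is floating.
\end{example}

\subsection{The main theorem}

\begin{theorem}\label{thm:main}
For a set $\Lambda$ of nonempty partitions, the following are equivalent.
\begin{enumerate}
\item For every $n$ and every admissible $I\subseteq\SG_n$ whose block shapes lie in $\Lambda$, the module $\M(I)$ has an $\hcalS$-filtration.
\item Every member of $\Lambda$ is a rectangle.
\end{enumerate}
\end{theorem}

\begin{proof}
Theorem~\ref{thm:exist} shows that (2) implies (1). For the converse, let $\mu=(\mu_1,\dots,\mu_\ell)$ be a partition that is not a rectangle. We construct an admissible set whose only block shape is $\mu$ and whose module has no $\hcalS$-filtration. Put $m=\mu_1+1$, $k=|\mu|$, $a=m+k$, and
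\[
A=(a,\mu_1,\dots,\mu_\ell),\qquad B=(a,\mu_2,\dots,\mu_\ell,\mu_1).
\]
Then $A$ is a partition, and $B$ is a rearrangement of $A$ different from $A$.

\emph{Step 1.} We define four words in the alphabet $0<1'<1<2'<2<\cdots<\ell'<\ell$. A prime on a word means that each of its letters is primed. Let
\[
u=\ell^{\mu_1}(\ell-1)^{\mu_2}\cdots1^{\mu_\ell},
\]
and let $z$ be its weakly increasing rearrangement. By Greene's theorem, $U=\Pt(u)$ has shape $\mu$. Let $v$ be the word with $\Pt(v)=U$ and $\Qt(v)=T_{(\mu_2,\dots,\mu_\ell,\mu_1)}$.

The tableau $U_0=\Pt(u\,0^{\mu_1})$ consists of $U$ on top of the row $0^{\mu_1}$. Let $h_1\le\cdots\le h_{\mu_1}$ be its column lengths. For a composition $\delta$, let $S(\delta)$ be the standard tableau built by adding, for $j=1,2,\dots$ in turn, one cell to each of the rows $1,\dots,\delta_j$ from the bottom up. It is the transpose of $T_\delta$. Let $y$ be the word with $\Pt(y)=U_0$ and $\Qt(y)=S(h_1,\dots,h_{\mu_1})$. Set
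\[
x^{(1)}=0^m\,z\,u',\qquad x^{(2)}=0^m\,z\,v',\qquad x^{(3)}=0\,u\,0^{\mu_1}z',\qquad x^{(4)}=0\,y\,z'.
\]

All four words have the same insertion tableau, namely $U$ on top of the row $0^mz'$, of shape $A$. Indeed, in $x^{(1)}$ and $x^{(2)}$ each letter $j'$ bumps a letter $j$ from the bottom row, so the bumped words are $u$ and $v$. In $x^{(3)}$ and $x^{(4)}$ the initial $0$ does not affect later insertions, and $z'$ is appended to the bottom row.

Put $w^{(j)}=\ang{x^{(j)}}$. These permutations lie in one dual plactic class. By \eqref{eq:sort},
\begin{equation}\label{eq:two}
w^{(2)}\preceq_Lw^{(1)}\quad\text{and}\quad w^{(4)}\preceq_Lw^{(3)}.
\end{equation}

\emph{Step 2.} We identify the tableaux $P_j=\Pt(w^{(j)})=\Qt(x^{(j)})$. The descent compositions of $x^{(1)}$ and $x^{(2)}$ are $A$ and $B$. So $P_1=T_A$ and $P_2=T_B$.

The descent composition of $x^{(3)}$ is $\gamma=(m,\mu_2,\dots,\mu_\ell,a-1)$. Consider a semistandard tableau of shape $A$ and content $\gamma$. Column $m$ has a single cell, which contains the smallest letter. So the largest letter occupies the top cell of each of the other $a-1$ columns. What remains has shape and content $(m,\mu_2,\dots,\mu_\ell)$, and is thus determined. Hence $P_3$ is the only element of $\SYT(A)$ with descent set contained in $\set(\gamma)$. Its entries, in increasing order, lie in the columns
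\[
1,\dots,m;\quad1,\dots,\mu_2;\quad\dots;\quad1,\dots,\mu_\ell;\quad1,\dots,\mu_1;\quad m+1,\dots,a.
\]
By (G), $\hsh(P_3)=B$.

Finally, $P_4=S(\delta)$ with $\delta=(1,h_1,\dots,h_{\mu_1},1^k)$. Its transpose is $T_\delta$, so no other element of $\SYT(A)$ has the same descent set. The first $m$ parts of $\delta$ weakly increase. Under (G), each of the corresponding strips lengthens every existing row by one and possibly adds rows on top, so the shape remains a partition. The last $k$ entries then go to the bottom row. Hence $\hsh(P_4)=A$.

\emph{Step 3.} Each $x^{(j)}$ begins with $0$, so each $w^{(j)}$ begins with $1$ and only its bottom row is anchored. Therefore the four permutations lie in one $\approx$-class $I$. This set is admissible, and its only block shape is $\mu$. Moreover, $\ch(\M(I))$ is a sum of distinct $\YS_\beta$ with $\lambda(\beta)=A$, among them $\YS_A$ and $\YS_B$.

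Suppose that $\M(I)$ has an $\hcalS$-filtration. Then the characteristic of one of its terms $N$ is a partial sum containing exactly one of $\YS_A$ and $\YS_B$. We apply Lemma~\ref{lem:sub}, together with \eqref{eq:two} and the uniqueness statements in Step 2.
\begin{itemize}
\item If $\YS_A$ occurs, then $w^{(1)}\in N$. So $F_{\comp(\Des(P_2))}$ occurs in $\ch(N)$, which forces $\YS_B$ to occur.
\item If $\YS_B$ occurs, then $F_\gamma$ occurs and $w^{(3)}\in N$. So $F_{\comp(\Des(P_4))}$ occurs in $\ch(N)$, which forces $\YS_A$ to occur.
\end{itemize}
Both cases are contradictory.
\end{proof}

\subsection{Pieri rules and skew modules}
We first recover \cite[Theorem 4.7]{LO}. A permutation is the reading word of a standard immaculate tableau of shape $\alpha=(\alpha_1,\dots,\alpha_\ell)$ exactly when it splits into increasing factors of lengths $\alpha_\ell,\dots,\alpha_1$, each beginning with a left-to-right minimum. The tableau $\Qt(w)$ determines the ascents of $w$, so Lemma~\ref{lem:prefix} shows that these words form an admissible set. By Greene's theorem, $\hP(w)$ has at most $\ell$ rows, and $\ell$ rows are anchored. So there are no blocks, and Theorem~\ref{thm:exist} applies.

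The indecomposable module $\mathbf Y_\alpha$ of \cite[Section 5.1]{LO}, whose characteristic is $\YS_\alpha$, is the module of one $\simeq_M$-class in this set. That class is also admissible and has no blocks.

\begin{corollary}\label{cor:pieri}
Let $I\subseteq\SG_m$ be admissible with no blocks, and let $k\ge1$. Then $\mathbf F_{(k)}\boxtimes\M(I)$ and $\mathbf F_{(1^k)}\boxtimes\M(I)$ have $\hcalS$-filtrations. In particular, this holds when $\M(I)$ is $\V_\alpha$ or $\mathbf Y_\alpha$.
\end{corollary}

\begin{proof}
Let $\mathbf F$ be $\mathbf F_{(k)}$ (respectively, $\mathbf F_{(1^k)}$). Let $J$ be the set of $w\in\SG_{m+k}$ such that $\st(w_1\cdots w_m)\in I$ and the last $k$ letters increase (respectively, decrease). This set is convex, and it is closed under $\simeq_M$ by Lemma~\ref{lem:prefix}.

The elements of $J$ whose last $k$ letters form the set $[k]$ span an $H_k(0)\otimes H_m(0)$-submodule isomorphic to $\mathbf F\otimes\M(I)$. Every element of $J$ lies below one of them in the weak order, so they generate $\M(J)$. Since $|J|=\binom{m+k}{k}|I|$, we get $\M(J)\cong\mathbf F\boxtimes\M(I)$.

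A floating row of $w\in J$ must be created by one of the last $k$ letters. In the increasing case, the columns of their new cells strictly increase, so at most one row is created. In the decreasing case, these columns weakly decrease, so all rows created have final length one. In both cases every block is a rectangle.
\end{proof}

For $\mathbf Y_\alpha$, these filtrations lift the Pieri expansions of $s_{(k)}\YS_\alpha$ and $s_{(1^k)}\YS_\alpha$.

\begin{corollary}\label{cor:skew}
\leavevmode
\begin{enumerate}
\item $\V_{\alpha/\beta}$ has an $\hcalS$-filtration if $\ell(\beta)\le1$.
\item $X_{\lambda/\mu}$ has an $\hcalS$-filtration if $\ell(\mu)\le1$, or if $\lambda$ and $\mu$ are both rectangles.
\item $X_\lambda$ has an $\calS$-filtration if the partition $\lambda$ has at most two distinct parts.
\end{enumerate}
\end{corollary}

\begin{proof}
(1) For $\beta=(b)$, the reading words form the set $J$ of the preceding proof, with $\M(I)=\V_{(\alpha_2,\alpha_3,\dots)}$ and $k=\alpha_1-b$. If $\beta$ is empty or $k=0$, the module is an ordinary dual immaculate module.

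(2) The reading words of $\SYT(\lambda/\mu)$ form a union of dual plactic classes \cite{Haiman}, and hence an admissible set. If $\ell(\mu)\le1$, then $\hP(w)$ has at most $\ell(\lambda)$ rows, of which at least $\ell(\lambda)-1$ are anchored.

Now let $\lambda=(a^p)$ and $\mu=(b^q)$. Then $\lambda/\mu$ is the $180^\circ$ rotation of $(a^{p-q},(a-b)^q)$, so this partition is the shape of $\Pt(w)$. The top $p-q$ rows of the tableau are read first, and they produce $p-q$ anchored rows of length $a$. All floating rows therefore have length $a-b$.

(3) The twist of $X_\lambda$ is the module of the $180^\circ$ rotation of $\lambda$, to which (2) applies.
\end{proof}

\section{Distinguished filtrations of $X_\alpha$}\label{sec:X}

\begin{theorem}\label{thm:X}
For a composition $\alpha$, the following are equivalent.
\begin{enumerate}
\item $X_\alpha$ has an $\hcalS$-filtration.
\item $\mathcal E_\alpha$ is a nonnegative linear combination of the $\YS_\delta$.
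\item $\alpha$ is a shuffle of a partition and $(1^k)$ for some $k\ge0$.
\end{enumerate}
\end{theorem}

\begin{proof}
That (3) implies (1) is \cite[Theorem 4.10]{LO}, and (1) clearly implies (2). Suppose that $\mathcal E_\alpha=\sum c_\delta\YS_\delta$ with all $c_\delta\ge0$, and that (3) fails. Then there are $i<j$ with $2\le\alpha_i<\alpha_j$ such that the $r=j-i-1$ parts between them equal $1$. Put $b=\alpha_i$, $a=\alpha_j$, and
\begin{align*}
\beta&=(\alpha_1,\dots,\alpha_{i-1},1^r,b,a,\alpha_{j+1},\dots),\\
\gamma&=(\alpha_1,\dots,\alpha_{i-1},1^r,b-1,a,1,\alpha_{j+1},\dots).
\end{align*}

We use the following observation. Suppose that a standard extended tableau contributes $F_\delta$ to $\mathcal E_\alpha$. Replace its $\delta_1$ smallest entries by $1$, the next $\delta_2$ by $2$, and so on. Within each group, larger entries lie weakly lower. So we obtain a filling of content $\delta$ with weakly increasing rows and strictly increasing columns. As no letter is repeated in a column, $\lambda(\delta)\trianglelefteq\lambda(\alpha)$.

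\emph{Step 1.} We show that $c_\beta>0$. Fill the diagram of $\alpha$ row by row from the bottom, except that the cells $(i,2),\dots,(i,b)$ are filled just after $(j-1,1)$. This standard extended tableau contributes $F_\beta$. So $F_\beta$ occurs in some $\YS_\delta$ with $c_\delta>0$. Then $F_\delta$ occurs in $\mathcal E_\alpha$, whence $\lambda(\delta)\trianglelefteq\lambda(\alpha)=\lambda(\beta)$. By \eqref{eq:tri}, $\delta=\beta$.

\emph{Step 2.} We show that $F_\gamma$ occurs in $\YS_\beta$. Fill the diagram of $\beta$ row by row from the bottom, except that $(j-1,b)$ is filled just after $(j,a)$. This filling obeys (G), because $a\ne b-1$. Its descent composition is $\gamma$.

\emph{Step 3.} By the first two steps, $F_\gamma$ occurs in $\mathcal E_\alpha$. Consider the resulting filling of content $\gamma$. All entries in row $s$ are at least $s$, so the letters $1,\dots,i-1$ fill the first $i-1$ rows. The letter $j$ occurs $a$ times, in distinct columns of rows $i,\dots,j$. It therefore occupies $(j,a)$, and hence all of row $j$. Each of the $r+b$ cells in rows $i,\dots,j-1$ lies beneath a cell of row $j$, so its letter is one of $i,\dots,j-1$. But these letters occur only $r+b-1$ times in total, a contradiction.
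\end{proof}

\section{Remarks on open problems}\label{sec:remarks}

\noindent(1) Theorem~\ref{thm:main} is the best possible criterion in terms of block shapes. It does not decide whether an individual module with a nonrectangular block has an $\hcalS$-filtration. In particular, the classification requested in \cite[Section 6(2)]{LO} remains open.

\smallskip\noindent(2) We do not know whether $\V_{\alpha/\beta}$ has an $\hcalS$-filtration for all $\alpha$ and $\beta$. This family contains the regular module. Already for $\V_{(2,3,4)/(1,1)}$, such a filtration cannot refine the filtration by dual plactic classes, since the module $\M(C_{Q_7})$ of the appendix is one of its successive quotients.

\appendix
\section{Dual plactic class modules with no distinguished filtration}\label{app}

For $n\ge7$, let $Q_n$ be the standard tableau whose rows, from the bottom, are
\[
1,2,3,4,8,9,\dots,n;\qquad5,6;\qquad7.
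\]

\begin{theorem}\label{thm:counter}
The module $\M(C_{Q_n})$ has no $\hcalS$-filtration for $n\ge7$, and no $\calS$-filtration for $n\ge9$.
\end{theorem}

The first part adapts the argument for $X_{(5,2,1)}$ in \cite[Appendix A]{LO}.

\begin{proof}
Put $A=(n-3,2,1)$ and $B=(n-3,1,2)$, so that $\ch(\M(C_{Q_n}))=s_A$. Write $[p,q;r]$ for the element of $\SYT(A)$ with middle row $p<q$ and top entry $r$. Its descents are $p-1$, $r-1$ and, unless $q-1\in\{p,r\}$, also $q-1$. In particular, there are always at least two descents. This description and (G) give the following table.
\[
\begin{array}{l|l|l}
\text{descent set}&\text{all tableaux with this descent set}&\hsh\\\hline
\{s,s+1\},\ 3\le s\le n-3&[s+1,s+3;s+2]&B\\
\{s,s+2,s+3\},\ 2\le s\le n-4&[s+1,s+3;s+4]&A\\
\{3,4,6\}&[4,7;5]&B\\
\{3,5\}&[4,5;6],\ \ [4,7;6]&A,\ B\\
\{n-3,n-1\}&[n-2,n-1;n]&A
\end{array}
\]
Below, each word is completed to a permutation of $[n]$ by appending the missing letters in increasing order. Row insertion shows that each of the following words $x$ has $\Pt(x)=Q_n$, so that $\ang x\in C_{Q_n}$.
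\[
\begin{array}{l|l||l|l}
x&\Des_L(\ang x)&x&\Des_L(\ang x)\\\hline
1572634&\{3,5\}&1253764&\{3,5,6\}\\
1275634&\{3,5\}&7561234&\{1,3\}\\
1572364&\{3,6\}&5761234&\{2,3\}\\
1275364&\{3,4,6\}&12578634&\{5,6\}\\
1257634&\{4,5\}&12576384&\{4,5,7\}
\end{array}
\]
On the other hand, $\ang{1273564}\notin C_{Q_n}$, since its tableaux have hook shape. We use Lemma~\ref{lem:sub} throughout.

\emph{Claim 1. There is no $\hcalS$-filtration.} Otherwise, some submodule $N$ has as its characteristic a partial sum of $\sum_{\lambda(\beta)=A}\YS_\beta$ containing exactly one of $\YS_A$ and $\YS_B$.

Suppose that it contains $\YS_B$. The descent set $\{4,5\}$ gives $\ang{1257634}\in N$. Since $\ang{1253764}\preceq_L\ang{1257634}$, the descent set $\{3,5,6\}$ occurs in $\ch(N)$. Hence so does $\YS_A$, a contradiction.

Suppose instead that it contains $\YS_A$. The descent set $\{3,5\}$ gives a nonzero vector
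\[
\xi=c\,\ang{1572634}+d\,\ang{1275634}\in N.
\]
We compute
\[
\pi_5\xi=c\,\ang{1572364}+d\,\ang{1275364},\qquad(1-\pi_4)\pi_5\xi=d\,\ang{1275364}.
\]
If $d\ne0$, then $\{3,4,6\}$ occurs in $\ch(N)$. If $d=0$, then $\ang{1572634}\in N$, and $\{4,5\}$ occurs because $\ang{1257634}\preceq_L\ang{1572634}$. Either way $\YS_B$ occurs, a contradiction.

\emph{Claim 2. For $n\ge9$ there is no $\calS$-filtration.} Otherwise, some submodule $N$ has as its characteristic a partial sum of $\sum_{\lambda(\beta)=A}\QS_{\beta^{\mathrm r}}$ containing exactly one of $\QS_{A^{\mathrm r}}$ and $\QS_{B^{\mathrm r}}$. The multiplicity of a descent set $D$ in $\QS_{\beta^{\mathrm r}}$ equals that of $\{n-i\mid i\in D\}$ in $\YS_\beta$. So the first table shows that each of $\{1,3\}$, $\{4,5,7\}$, $\{2,3\}$, $\{5,6\}$ occurs exactly once in $s_A$. The first two belong to $\QS_{A^{\mathrm r}}$ and the last two to $\QS_{B^{\mathrm r}}$. This is where $n\ge9$ is used.

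If $\QS_{A^{\mathrm r}}$ occurs in $\ch(N)$, then $\ang{7561234}\in N$. Since $\ang{5761234}\preceq_L\ang{7561234}$, the function $\QS_{B^{\mathrm r}}$ occurs too. If $\QS_{B^{\mathrm r}}$ occurs, then $\ang{12578634}\in N$. Since $\ang{12576384}\preceq_L\ang{12578634}$, the function $\QS_{A^{\mathrm r}}$ occurs too. Both cases are contradictory.
\end{proof}

\end{document}
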